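# The Best Topology for Multi-Access Distributed Computing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In multi-access distributed computing (MADC), each of $\Lambda$ mappers maps a fraction $r/\Lambda$ of the files, and each reducer is connected to at most $\alpha$ mappers. Brunero and Elia obtained large coding gains from the combinatorial topology and asked which topology is best. We answer this question at the level of the exponent of the communication load, over all topologies, file assignments and codes. The answer has three phases, governed by $\gamma=\alpha r/\Lambda$. Below an explicit threshold that depends on $\alpha/r$, the combinatorial topology has the optimal exponent. Between this threshold and $1$ it is exponentially suboptimal, and the optimal exponent is attained by a new topology in which some mappers, called hubs, serve every reducer. For $\gamma\ge1$ the optimal load is zero. The converse peels the files into batches and builds a random cut adapted to each batch. For bounded access degree, and for bounded computation load outside a discrete set of $\gamma$, we obtain the optimal load within a constant factor. The same results hold for the max-link load if mappers may send partial sums. Finally, for one-shot schemes with bounded access degree, we find an order-optimal topology for every number of reducers $K\ge\Lambda$ when $\gamma\le1/2$.

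## I. Introduction

A MapReduce computation [2] maps input files to intermediate values (IVs), shuffles the IVs among the nodes, and reduces them to the outputs. The shuffle is often the bottleneck. Li, Maddah-Ali, Yu and Avestimehr [3] showed that if every file is mapped $r$ times, coding divides the shuffle traffic by $r$, and that this is optimal when each node is both a mapper and a reducer.

### A. Multi-Access Distributed Computing

Brunero and Elia [1] separated the two roles. They studied the *combinatorial topology*, which has one reducer for each set of $\alpha$ mappers and which came from multi-access caching [4]. Its coding gain is $\binom{\alpha+r}{r}-1$. They proved that their scheme is within a factor $1.5$ of the best scheme for that topology, and left open which topology is best.

Later work has treated particular families. Sasi, Günlü and Rajan [6] introduced map-reduce arrays and analyzed nearest-neighbor and generalized combinatorial topologies. Topologies from designs appear in [7], [8], and graph-coloring methods for a given topology in [9]. For caching, Brunero and Elia [5] bounded the load averaged over an ensemble of topologies under a common placement, which does not bound the best member of the ensemble. Wan, Ji and Caire [10] optimized the switch network in the model of [3], a different problem. To our knowledge, no matching upper and lower bounds were known for MADC once the topology is a design variable.

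### B. Contributions

We fix the number of mappers, the work per mapper and the number of links per reducer, and we optimize everything else. With

$$\gamma=\frac{\alpha r}{\Lambda},\qquad \gamma_c(a)=\frac{a\ln(1+1/a)}{\ln(1+a)},$$

the answer is as follows.

| Regime | Best topology | Optimal load |
|---|---|---|
| $\gamma<1$ and $\gamma\le\gamma_c(\alpha/r)$ | combinatorial | $\binom{\alpha+r}{r}^{-1+o(1)}$ |
| $\gamma_c(\alpha/r)<\gamma<1$ | hubs and a combinatorial part | $e^{-(1+o(1))\Psi}$, with $\Psi$ in (1) |
| $\gamma\ge1$ | hubs only | $0$ |

Here $o(1)$ refers to $\min(\alpha,r)\to\infty$, and the number of reducers is at least $\binom\Lambda\alpha$, the number used in [1].

Hubs help because a file held by a hub needs only one copy. The mapping capacity saved in this way raises the replication of all other files, at the price of one link per hub. The main work is to show that no other way of trading links for replication does better.

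We also give constant-factor results for bounded $\alpha$, for bounded $r$, and for topologies in which all mappers serve equally many reducers. We account for the mapper-to-reducer links as well, and we treat smaller numbers of reducers within the class of one-shot schemes.

### C. Paper Outline

Section II gives the model and Section III the results. Section IV is an example. Sections V to VII prove the achievable bound, the converse and the result on few reducers. Section VIII concludes, and the appendices contain the remaining proofs.

### D. Notation

We write $[n]=\{1,\dots,n\}$ and $[a:b]=\{a,\dots,b\}$. For $x,y>0$ let

$$\psi(x,y)=x\ln(1+y/x)+y\ln(1+x/y),$$

and let $\psi(0,y)=0$. The function $\psi$ is increasing in each argument and homogeneous of degree one. For positive integers $a,t$ we use the standard estimate [15, Ch. 10, Lemma 7]

$$\frac{e^{\psi(a,t)}}{\sqrt{8a}}\le\binom{a+t}{t}\le e^{\psi(a,t)}.$$

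## II. System Model

There are $N$ files and $Q$ output functions. Each function needs one IV of $T$ bits from each file. As in [1], [3], the IVs are modeled as independent and uniform.

There are $\Lambda$ mappers and $K$ reducers. Each reducer is assigned $Q/K$ functions, and the assignments are disjoint. We fix integers $\alpha,r\in[\Lambda]$ and put $p=r/\Lambda$, so that $\gamma=\alpha p$.

**Definition 1 (Topology).** A topology connects each reducer $k$ to a set $\mathcal U_k\subseteq[\Lambda]$ of at most $\alpha$ mappers. The sets need not be distinct.

**Definition 2 (File Assignment).** A file assignment gives each file $n$ to a nonempty set $\mathcal T_n\subseteq[\Lambda]$ of mappers, so that no mapper receives more than $pN$ files. The computation load is therefore at most $r$.

A mapper computes all IVs of its files. Reducer $k$ *knows* file $n$ if $\mathcal U_k\cap\mathcal T_n\ne\emptyset$, and *misses* it otherwise. A reducer knows at most a fraction $\gamma$ of the files.

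Each mapper sends functions of its IVs to the reducers connected to it. The reducers then transmit over a common broadcast channel, after which each must recover all IVs of its own functions.

**Definition 3 (Loads).** The communication load $L$ is the number of broadcast bits divided by $QNT$. The download cost $J$ is the largest number of bits on a mapper-to-reducer link, divided by $QNT$. We write $L^\star$ and $L^\star_{\max}$ for the infima of $L$ and of $\max(L,J)$ over all topologies, file assignments and codes, and over $N,Q,T$.

*Remark 1.* Equal mapper capacities are the standing assumption of [1]. Without a bound on capacity, one mapper could map everything. The parameters $\Lambda$ and $\alpha$ must also be fixed, since otherwise every map-reduce array can be realized with $r=1$ [6].

## III. Main Results

For $\gamma<1$ define

$$\Psi=\max_{0\le\theta\le1}\psi(\alpha_\theta,\rho_\theta),\qquad \alpha_\theta=(1-\theta)\alpha,\qquad \rho_\theta=\frac{r}{1-\theta\gamma}.\tag{1}$$

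In the scheme, $\theta$ is the fraction of links spent on hubs. Then $\alpha_\theta$ links remain, and the files not held by hubs can be replicated about $\rho_\theta$ times.

### A. Characterizing the Optimal Load

**Theorem 1 (Achievable Bound).** *If $\gamma\ge1$, then $L^\star=0$. If $\gamma<1$, define for $j\in[0:\alpha-1]$*

$$t_j=\left\lfloor\frac{r-jp}{1-jp}\right\rfloor,\qquad G_j=\binom{\alpha-j+t_j}{t_j},\qquad K_j=\binom{\Lambda-j}{\alpha-j}.$$

*For every $K\ge K_j$, a topology with $j$ hubs achieves $\max(L,J)\le5/G_j$. If $K_j$ divides $K$, it achieves*

$$L=(1-jp)\,\frac{\binom{\Lambda-\alpha}{t_j}}{\binom{\Lambda-j}{t_j}}\cdot\frac1{G_j-1}.\tag{2}$$

*Moreover, $\max_jG_j\ge e^{(1-1/r)\Psi}/\sqrt{8\alpha}$.*

*Proof.* See Section V. ∎

For $j=0$, (2) is the load of [1]. Since $K_j\le\binom\Lambda\alpha$, every $j$ is available with the number of reducers used there.

**Theorem 2 (Converse Bound).** *Let $\gamma<1$. For every $K$, every topology, every file assignment and every code,*

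$$L\ge\frac{e^{-\Psi-1}}{D^3},\qquad\text{where } D=\left\lceil\frac{2(\Psi+1)}{1-\gamma}\right\rceil.$$

*Proof.* See Section VI. ∎

The converse does not use who forms the broadcast. It holds for nonlinear and interactive shuffles, and even for a transmitter that knows all IVs.

**Theorem 3 (Optimal Exponent).** *As $\min(\alpha,r)\to\infty$, uniformly over $\Lambda>\alpha r$ and $K\ge\binom\Lambda\alpha$,*

$$\ln\frac1{L^\star}=(1+o(1))\Psi\qquad\text{and}\qquad\ln\frac1{L^\star_{\max}}=(1+o(1))\Psi.$$

*For the combinatorial topology, the optimal communication load has exponent $(1+o(1))\psi(\alpha,r)$.*

*Proof.* See Appendix B. ∎

**Corollary 3.1 (Phase Transition).** *The function $\gamma_c$ is strictly decreasing, with $\gamma_c(1)=1$. For $\gamma<1$, we have $\Psi=\psi(\alpha,r)$ if and only if $\gamma\le\gamma_c(\alpha/r)$. Otherwise $\Psi>\psi(\alpha,r)$, and the maximizer in (1) is the unique solution in $(0,1)$ of*

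$$\frac{\gamma(1-\theta)}{1-\theta\gamma}=\gamma_c\!\left(\frac{\alpha_\theta}{\rho_\theta}\right).\tag{3}$$

*For fixed $\gamma$ and $\alpha/r\to\infty$, the ratio $\Psi/\psi(\alpha,r)$ tends to $1/(1-\gamma)$.*

*Proof.* See Appendix A. ∎

Thus hubs never improve the exponent when $\alpha\le r$. For $\alpha/r=2$, $10$ and $100$, they improve it once $\gamma$ exceeds approximately $0.74$, $0.40$ and $0.22$. When $\alpha/r$ is large, the best topology raises the load of the combinatorial topology to a power close to $1/(1-\gamma)$.

*Remark 2.* The max-link converse in [1, Theorem 5] is at least $1/(2\Lambda)$. It assumes that a reducer downloads every IV of its mappers. Theorem 1 shows that this floor disappears when mappers send partial sums, even in the combinatorial topology.

The next result covers the regimes in which $\alpha$ or $r$ stays bounded. Recall that $G_0=\binom{\alpha+r}{r}$, and that the combinatorial topology achieves $L\le1/(G_0-1)$.

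**Theorem 4 (Order Optimality).** *Let $\gamma<1$.*

1. *Every topology has $L\ge(1-\gamma)^{\alpha+1}/G_0$.*
2. *If no mapper serves more than $\alpha K/\Lambda$ reducers, then $L\ge(1-\gamma)/G_0$.*
3. *Fix $r\ge2$ and $\gamma$ such that $\kappa=(r-1)/(1-\gamma)$ is not an integer. Let $\alpha\to\infty$ with $K\ge\binom\Lambda\alpha$. Then both $L^\star$ and $L^\star_{\max}$ are $\Theta(\alpha^{-\lceil\kappa\rceil})$.*

*Proof.* See Appendix C. ∎

By part 1, the combinatorial topology is order-optimal among all topologies when $\alpha$ is bounded and $\gamma$ is bounded away from $1$. For fixed $\alpha$ and $r$ and $\Lambda\to\infty$, its gap is at most $G_0/(G_0-1)+o(1)$.

By part 2, for $\gamma$ bounded away from $1$, an unbounded improvement requires mappers that serve unequal numbers of reducers.

In the regime of part 3, the combinatorial topology has load $\Theta(\alpha^{-r})$ by [1, Theorems 1 and 2]. Hubs therefore improve it by a power of $\alpha$ when $\gamma>1/r$.

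### B. Characterizing the Load with Few Reducers

Call a scheme *one-shot* if it has the following two properties.

- Each broadcast bit is an XOR of IV bits. Each term comes from a file that its intended reducer misses and that the intended reducers of all other terms know.
- Each missing IV bit occurs in some broadcast bit.

The schemes of [1], [6], [7] and of Theorem 1 are one-shot.

**Theorem 5 (One-Shot Schemes).** *Let $\gamma\le1/2$ and $K\ge\Lambda$, and put*

$$g=\max_{d\in[\alpha]}\min\{r^d,\,Kp^d\}.$$

*The least load of a one-shot scheme, over all topologies, is $\Theta(1/g)$, with constants depending only on $\alpha$. This order is attained, for some $d\in[\alpha]$, by the combinatorial topology of degree $d$ on $\min(\Lambda,\lfloor K^{1/d}\rfloor)$ of the mappers.*

*Proof.* See Section VII. ∎

In particular, for fixed $\alpha$ and large $r$, a one-shot gain of order $r^\alpha$ requires $\Omega(\Lambda^\alpha)$ reducers.

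## IV. Illustrative Example of the Hub Topology

Take $\Lambda=1000$, $r=2$, $\alpha=450$ and $K=\binom{1000}{450}$. Each mapper maps $0.2\%$ of the files, and $\gamma=0.9$.

In the combinatorial topology the coding gain is $\binom{452}{2}-1=101\,925$. By [1, Theorem 2], no scheme on that topology has load below

$$\frac{\binom{550}{2}}{\binom{1000}{2}\binom{452}{2}}\approx2.97\times10^{-6}.$$

Now connect $400$ mappers to every reducer, and let them map $80\%$ of the files once each. These files need no shuffle. The other $600$ mappers can map each remaining file six times, and each reducer still has $50$ links to them. The coding gain becomes $\binom{56}{6}-1=32\,468\,435$, and the load is

$$0.2\cdot\frac{\binom{550}{6}}{\binom{600}{6}}\cdot\frac1{32\,468\,435}\approx3.65\times10^{-9}.$$

The effect of $K$ not being a multiple of $\binom{600}{50}$ is negligible here. With the same numbers of mappers, reducers and links, and the same work per mapper, the load has fallen by a factor of more than $800$.

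## V. Proof of Achievable Bound in Theorem 1

If $\gamma\ge1$, divide the files evenly among $\alpha$ mappers and connect them to all reducers. Each maps a fraction $1/\alpha\le p$, and $L=0$.

Assume from now on that $\gamma<1$. We describe a slightly more general scheme, which is reused in Section VII. It has $j$ hubs, $\Lambda'$ ordinary mappers, and positive integer parameters $a,t$ with

$$j+\Lambda'\le\Lambda,\qquad j+a\le\alpha,\qquad(1-jp)\,t\le p\Lambda'.\tag{4}$$

Theorem 1 is the case $\Lambda'=\Lambda-j$, $a=\alpha-j$, $t=t_j$. Since $ap<1-jp$, (4) gives $at<\Lambda'$, and hence $a+t\le at+1\le\Lambda'$. Put

$$G=\binom{a+t}{t},\qquad K'=\binom{\Lambda'}{a}\ge G,$$

and assume $K\ge K'$. We take $N,Q,T$ so that all divisions below are exact.

### A. Map Phase

Call each $a$-set of ordinary mappers a *type*. Distribute the reducers among the $K'$ types as evenly as possible. Connect each reducer to all hubs and to the mappers of its type.

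Give each hub $pN$ files of its own. Split the other $(1-jp)N$ files into equal groups indexed by the $t$-sets of ordinary mappers, and give each group to the mappers in its index. By (4), no mapper exceeds its capacity.

### B. Shuffle and Reduce Phases

On the ordinary mappers we run the shuffle of [1]. For a type $\mathcal U$ and a $t$-set $\mathcal T$ disjoint from it, let $V_{\mathcal U,\mathcal T}$ consist of the IVs that reducers of type $\mathcal U$ need from group $\mathcal T$. Pad it with zeros to the length it would have with $\lceil K/K'\rceil$ reducers.

Fix a set $\mathcal S$ of $a+t$ ordinary mappers. It contains $G$ types. A type $\mathcal U\subset\mathcal S$ needs $V_{\mathcal U,\mathcal S\setminus\mathcal U}$. It knows the corresponding block of every other type $\mathcal U'\subset\mathcal S$, because $\mathcal U$ meets $\mathcal S\setminus\mathcal U'$.

Split each of these $G$ blocks into $G-1$ equal segments, labeled by the other types in $\mathcal S$. Each type broadcasts the XOR of the segments that bear its label, and its reducers share this transmission evenly. Every recipient knows all terms but its own, so it decodes. Doing this for all $\mathcal S$ delivers every missing IV.

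### C. Communication Load

Each missing block costs $1/(G-1)$ of its length, so

$$L=\frac{K'\lceil K/K'\rceil}{K}\,(1-jp)\,\frac{\binom{\Lambda'-a}{t}}{\binom{\Lambda'}{t}}\cdot\frac1{G-1}\le\frac2{G-1}\le\frac4G.\tag{5}$$

This gives (2) when $K'$ divides $K$.

### D. Download Cost

A reducer needs other reducers' IV bits only to form XORs. It forms one XOR for each bit it broadcasts, and one XOR of interfering terms for each bit it decodes.

Assign each term of such an XOR to one connected mapper that holds it. Let each mapper send only the XOR of the terms assigned to it, much as a helper node does in a regenerating code [14]. A wanted bit from a known file is downloaded directly.

A link then carries at most one bit per bit that the reducer wants, plus one bit per bit that it broadcasts. All types broadcast equal amounts, and each type has at least $K/(2K')$ reducers. Since $L\le2$ and $K\ge G$,

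$$J\le\frac{1+2L}{K}\le\frac5G.$$

### E. Choice of the Number of Hubs

Let $\theta$ be the maximizer in (1). If $\theta=0$, then $G_0\ge e^\Psi/\sqrt{8\alpha}$.

Otherwise (3) holds. Its left side is less than $1$, so $\alpha_\theta>\rho_\theta>r$. Take $j=\lceil\theta\alpha\rceil$. Then $\alpha-j=\lfloor\alpha_\theta\rfloor\ge1$, and

$$\alpha-j\ge\left(1-\frac1r\right)\alpha_\theta,\qquad t_j=\left\lfloor1+\frac{r-1}{1-jp}\right\rfloor\ge\frac{r-1}{1-\theta\gamma}=\left(1-\frac1r\right)\rho_\theta.$$

Monotonicity and homogeneity give $\psi(\alpha-j,t_j)\ge(1-1/r)\Psi$, and the bound on $G_j$ follows. ∎

## VI. Proof of Converse Bound in Theorem 2

Fix a topology, a file assignment and a code. Let $(\mathcal U,\mathcal T)=(\mathcal U_k,\mathcal T_n)$, where the reducer $k$ and the file $n$ are independent and uniform.

### A. Lower Bound for a Given Ordering of the Mappers

The first lemma is the acyclic bound of index coding [11], in the form underlying the converses of [1], [5].

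**Lemma 1.** *For every ordering of the mappers,*

$$L\ge\Pr[\text{all of }\mathcal U\text{ precedes all of }\mathcal T].$$

*In particular, for every $\mathcal A\subseteq[\Lambda]$,*

$$L\ge\Pr[\mathcal U\subseteq\mathcal A,\ \mathcal T\cap\mathcal A=\emptyset].\tag{6}$$

*Proof.* Call $(k,n)$ hidden if all of $\mathcal U_k$ precedes all of $\mathcal T_n$. Give a decoder the broadcast and the IVs of all pairs that are not hidden. It processes the reducers in the order of their last mappers, starting with any reducer that has no mapper.

Suppose that reducer $k$ knows file $n$ and that $(k',n)$ is hidden. Some mapper of $\mathcal U_k$ lies in $\mathcal T_n$, and so comes after all of $\mathcal U_{k'}$. Hence $k'$ was processed before $k$. By induction, the decoder has all IVs of the files known to $k$, and can recover the IVs that $k$ wants.

The decoder thus recovers all hidden IVs. These are independent of the revealed ones, so the broadcast has at least $QT/K$ bits per hidden pair. For (6), place $\mathcal A$ first. ∎

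The set $\mathcal A$ has to be chosen with care. A uniformly random set treats a link to a hub as if it contributed to the coding gain. We instead favor those mappers whose capacity is taken up by files that the reducers already know.

### B. Peeling the Files

Let $\delta=1/D$, so that

$$\frac{2\delta}{1-\gamma}\le\frac1{\Psi+1}.\tag{7}$$

Give each file mass $1/N$, and call this measure $\nu_0$. We remove batches of mass $\delta$ one at a time, allowing the mass of a file to be split between batches.

At step $i\in[0:D-2]$, the remaining measure $\nu_i$ has total mass $1-i\delta$. Define the residual occupancy of a mapper, and the weight of a file in the support of $\nu_i$, by

$$s_i(\lambda)=\frac{\nu_i(\{n:\lambda\in\mathcal T_n\})}{p}\in[0,1],\qquad\omega_i(n)=\sum_{\lambda\in\mathcal T_n}\frac1{s_i(\lambda)}.$$

Batch $i$, denoted $\mu_i$, is the part of $\nu_i$ of mass $\delta$ with the smallest weights. Put $\nu_{i+1}=\nu_i-\mu_i$.

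Exchanging the order of summation gives

$$\sum_n\nu_i(n)\,\omega_i(n)=\sum_{\lambda:\,s_i(\lambda)>0}p\le r.$$

A file in batch $i$ is no heavier than any file that remains after it. Therefore

$$\omega_i(n)\le\frac r{1-(i+1)\delta}\qquad\text{whenever }\mu_i(n)>0.\tag{8}$$

Say that a reducer *fails* on batch $i$ if the files it misses have $\mu_i$-mass at least $\delta^2$. Suppose it fails on none of the batches $0,\dots,i-1$, where $i\ge1$. The mass that it knows in these batches then exceeds

$$i(\delta-\delta^2)\ge(i-1)\delta.$$

It knows mass at most $\gamma$ in total, so $(i-1)\delta<\gamma$. By (7), this is impossible for $i=D-1$. Hence every reducer fails on some batch.

Choose $i$ so that at least $K/D$ reducers fail for the first time on batch $i$, and call this set of reducers $\mathcal K$. Put

$$m=\max(i-1,0)\,\delta<\gamma,\qquad\theta=m/\gamma.$$

A reducer $k\in\mathcal K$ knows mass at least $m$ in the earlier batches. This mass occupies capacity at its mappers, so

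$$\sum_{\lambda\in\mathcal U_k}s_i(\lambda)\le\alpha-\frac mp=\alpha_\theta.\tag{9}$$

Also, by (7),

$$1-(i+1)\delta\ge1-m-2\delta\ge(1-m)\frac{\Psi}{\Psi+1}.$$

Thus (8) becomes

$$\omega_i(n)\le\left(1+\frac1\Psi\right)\rho_\theta\qquad\text{whenever }\mu_i(n)>0.\tag{10}$$

Inequalities (9) and (10) say that, in the weights of step $i$, an arbitrary system obeys the same tradeoff between links and replication as a hub topology.

### C. Lower Bound Over All Topologies

Let $h(u)=-\ln(1-e^{-u})$ for $u>0$, and interpret $h(\beta/0)$ as $0$.

**Lemma 2.** *For each $\theta\in[0,1)$ there is $\beta>0$ such that*

$$\sum_{\ell=1}^{\alpha}h(\beta/s_\ell)+\beta\rho_\theta\le\Psi$$

*for all $s_1,\dots,s_\alpha\in[0,1]$ with $\sum_\ell s_\ell\le\alpha_\theta$.*

*Proof.* See Appendix D. ∎

Take this $\beta$. Put each mapper $\lambda$ into $\mathcal A$ independently, with probability $1-e^{-\beta/s_i(\lambda)}$. This probability is $1$ if $s_i(\lambda)=0$.

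Let $k\in\mathcal K$, and let $n$ be a file of batch $i$ that $k$ misses. The sets $\mathcal U_k$ and $\mathcal T_n$ are disjoint, so

$$\Pr_{\mathcal A}[\mathcal U_k\subseteq\mathcal A,\ \mathcal T_n\cap\mathcal A=\emptyset]=\exp\Big(-\sum_{\lambda\in\mathcal U_k}h\big(\beta/s_i(\lambda)\big)-\beta\,\omega_i(n)\Big).$$

By (9), (10) and Lemma 2, this is at least $e^{-(1+1/\Psi)\Psi}=e^{-\Psi-1}$. If $|\mathcal U_k|<\alpha$, we pad the sequence in Lemma 2 with zeros.

The set $\mathcal K$ contains at least a fraction $1/D$ of the reducers, and each of them misses mass at least $1/D^2$ in batch $i$. Averaging (6) over $\mathcal A$ gives

$$L\ge\frac{e^{-\Psi-1}}{D^3}.\qquad∎$$

## VII. Proof of Theorem 5

### A. Achievable Bound

Let $d$ attain the maximum in $g$, and put $y=\min(r,pK^{1/d})$, so that $g=y^d$. We use the scheme of Section V with no hubs.

If $y<2$, then $g<2^\alpha$. The choice $a=1$, $\Lambda'=\Lambda$, $t=r$ gives $L\le2$, which suffices.

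If $y\ge2$, take

$$a=d,\qquad\Lambda'=\min(\Lambda,\lfloor K^{1/d}\rfloor),\qquad t=\lfloor p\Lambda'\rfloor.$$

Since $p\le1/2$, we have $t\ge\lfloor y-1/2\rfloor\ge y/4$. Also $K\ge\binom{\Lambda'}{d}$, and (4) holds. By (5),

$$L\le\frac{4\,d!}{t^d}\le\frac{4^{\alpha+1}\alpha!}{g}.$$

### B. Converse Bound

For $\mathcal I\subseteq[\Lambda]$, let $w(\mathcal I)$ be the number of reducers with $\mathcal I\subseteq\mathcal U_k$. Put $C=4(2^\alpha+1)$. Call $(k,n)$ *typical* if $k$ misses $n$, if $|\mathcal T_n|\le Cr$, and if

$$\sum_{\lambda\in\mathcal T_n\setminus\mathcal I}w(\mathcal I\cup\{\lambda\})\le C\alpha p\,w(\mathcal I)\qquad\text{for all }\mathcal I\subseteq\mathcal U_k.$$

Averaged over $n$, the left side is at most $\alpha p\,w(\mathcal I)$, and $|\mathcal T_n|$ is at most $r$. Markov's inequality and a union bound show that a fraction at least $1-\gamma-1/4\ge1/4$ of the pairs is typical.

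Consider one broadcast bit. Let $M(\mathcal I)$ count its terms that belong to typical pairs $(k,n)$ with $\mathcal I\subseteq\mathcal U_k$. Different terms are intended for different reducers, so $M(\mathcal I)\le w(\mathcal I)$.

We now use the branching argument of hypergraph transversal theory, as in [13]. If $M(\mathcal I)>0$, choose one of the counted pairs $(k,n)$. The reducer of every other term knows file $n$, and $\mathcal T_n$ is disjoint from $\mathcal I$. Hence

$$M(\mathcal I)\le1+\sum_{\lambda\in\mathcal T_n}M(\mathcal I\cup\{\lambda\}).\tag{11}$$

Induction on $i\ge0$, using typicality, gives

$$M(\mathcal I)\le\sum_{\ell=0}^{i-1}(Cr)^\ell+(C\alpha p)^i\,w(\mathcal I)\qquad\text{for all }\mathcal I.\tag{12}$$

Suppose that $\Lambda^{i-1}\le K<\Lambda^i$ for some $i\in[2:\alpha]$. Then $g\ge r^{i-1}$ and $g\ge Kp^i$, so (12) gives $M(\emptyset)=O(g)$.

Otherwise $K\ge\Lambda^\alpha$ and $g=r^\alpha$. Since $M(\mathcal I)=0$ for $|\mathcal I|>\alpha$, iterating (11) gives $M(\emptyset)\le\sum_{\ell=0}^\alpha(Cr)^\ell=O(g)$.

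Each broadcast bit therefore delivers $O(g)$ bits of typical pairs. At least $QNT/4$ such bits must be delivered, so $L=\Omega(1/g)$. ∎

## VIII. Conclusions

We determined the optimal exponent of the MADC load over all topologies. The combinatorial topology attains it up to an explicit threshold. Beyond that threshold it is better to spend some links on hubs, and this one modification attains the optimal exponent in all remaining cases. Mapper-to-reducer traffic does not change the exponent when mappers send partial sums.

Two questions remain. When $\alpha$ and $r$ both grow, our bounds match in the exponent, and we have not shown that hub topologies are always within a constant factor of the optimum. With fewer reducers than the hub topology needs, Theorem 2 still holds, but our matching characterization covers only one-shot schemes of bounded degree.

## Appendix A: Proof of Corollary 3.1

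Put $x=a/(1+a)$. Then

$$\gamma_c(a)=\frac{x\ln(1/x)}{(1-x)\ln(1/(1-x))},$$

and differentiation gives

$$x(1-x)\frac{d}{dx}\ln\gamma_c=1-\frac{1-x}{\ln(1/x)}-\frac{x}{\ln(1/(1-x))}.$$

The logarithmic mean dominates the geometric mean, that is, $(1-z)/\ln(1/z)\ge\sqrt z$ on $(0,1)$. The right side is therefore at most $1-\sqrt x-\sqrt{1-x}<0$. So $\gamma_c$ is strictly decreasing. Clearly $\gamma_c(1)=1$, and $\gamma_c(a)\to\infty$ as $a\to0$.

Let $a_\theta=\alpha_\theta/\rho_\theta=(\alpha/r)(1-\theta)(1-\theta\gamma)$. Since $\partial_x\psi=\ln(1+y/x)$ and $\partial_y\psi=\ln(1+x/y)$,

$$\frac d{d\theta}\psi(\alpha_\theta,\rho_\theta)=\frac{\rho_\theta\ln(1+a_\theta)}{1-\theta}\left[\frac{\gamma(1-\theta)}{1-\theta\gamma}-\gamma_c(a_\theta)\right].$$

The bracket is strictly decreasing in $\theta$. It equals $\gamma-\gamma_c(\alpha/r)$ at $\theta=0$ and tends to $-\infty$ as $\theta\to1$. This proves the threshold and (3).

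Finally, let $\alpha/r\to\infty$. For each fixed $\theta<1$,

$$\frac{\psi(\alpha_\theta,\rho_\theta)}{\psi(\alpha,r)}\to\frac1{1-\theta\gamma}.$$

On the other hand, $\Psi\le\psi(\alpha,r/(1-\gamma))\le\psi(\alpha,r)/(1-\gamma)$. Letting $\theta\to1$ gives the limit. ∎

## Appendix B: Proof of Theorem 3

Theorems 1 and 2 give

$$\left(1-\frac1r\right)\Psi-\ln\big(5\sqrt{8\alpha}\big)\le\ln\frac1{L^\star_{\max}}\le\ln\frac1{L^\star}\le\Psi+1+3\ln D.$$

Since $\Lambda\ge\alpha r+1$, we have $1/(1-\gamma)\le\alpha r+1$. Hence $\ln D=O(\ln\Psi+\ln(\alpha r))$.

With $u=\min(\alpha,r)$ and $v=\max(\alpha,r)$,

$$\Psi\ge\psi(\alpha,r)\ge u\ln(1+v/u),\qquad\ln(\alpha r)=2\ln u+\ln(v/u).$$

Thus $\ln(\alpha r)=o(\psi(\alpha,r))$ as $u\to\infty$, uniformly in $v$. This proves the first claim.

By [1, Theorems 1 and 2], the optimal load of the combinatorial topology lies between $\pi/G_0$ and $\pi/(G_0-1)$, where $\pi=\binom{\Lambda-\alpha}{r}/\binom\Lambda r$. A union bound gives $1-\gamma\le\pi\le1$. Its exponent is therefore $\psi(\alpha,r)+O(\ln(\alpha r))$. ∎

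## Appendix C: Proof of Theorem 4

Let

$$\varphi(t)=\prod_{i=1}^\alpha\frac i{i+t}.$$

This function is convex and decreasing for $t\ge0$, and equals $1/\binom{\alpha+t}{\alpha}$ at integers.

Let $E$ be the event $\mathcal U\cap\mathcal T=\emptyset$. Average Lemma 1 over a uniformly random ordering, as in the permutation proof of Bollobás's set-pair inequality [12]. This gives

$$L\ge\mathbb E\big[\mathbf 1_E\,\varphi(|\mathcal T|)\big].\tag{13}$$

We also have $\mathbb E|\mathcal T|\le r$ and $\Pr[E]\ge1-\gamma$.

*Part 1.* Put $\varepsilon=\Pr[E]$. Then $\mathbb E[\,|\mathcal T|\mid E\,]\le r/\varepsilon$. By Jensen's inequality,

$$L\ge\varepsilon\,\varphi(r/\varepsilon)\ge\varepsilon^{\alpha+1}\varphi(r)\ge\frac{(1-\gamma)^{\alpha+1}}{G_0}.$$

*Part 2.* The hypothesis gives $\Pr[E\mid\mathcal T]\ge\max(0,1-\alpha|\mathcal T|/\Lambda)$. The function $t\mapsto\max(0,1-\alpha t/\Lambda)\,\varphi(t)$ is a product of nonnegative, nonincreasing convex functions, so it is convex and nonincreasing. Jensen's inequality in (13) gives $L\ge(1-\gamma)\varphi(r)$.

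*Part 3.* Put $\rho=\lceil\kappa\rceil$. Then $\rho\ge r$ and $\rho-1<\kappa<\rho$.

For the converse, let $f$ be the fraction of files with $|\mathcal T_n|\le\rho$. Every file is mapped at least once, so $r\ge f+(1-f)(\rho+1)$. Hence $f\ge1-(r-1)/\rho$. Each reducer misses a fraction at least $f-\gamma$ of all files from within this class, and

$$f-\gamma\ge(r-1)\left(\frac1\kappa-\frac1\rho\right)>0.$$

Now (13) gives $L\ge(f-\gamma)\varphi(\rho)=\Omega(\alpha^{-\rho})$.

For achievability, put $m=1-(r-1)/(\rho-1)$, which lies in $[0,\gamma)$, and take $j=\lceil m/p\rceil$. Then

$$\alpha-j\ge(1-m/\gamma)\alpha-1,\qquad t_j\ge\left\lfloor1+\frac{r-1}{1-m}\right\rfloor=\rho.$$

So $G_j=\Omega(\alpha^\rho)$, and Theorem 1 applies. ∎

## Appendix D: Proof of Lemma 2

Put $c=\ln2$. With $a=e^u-1$, we have $h(u)=\ln(1+1/a)$ and

$$\frac d{du}\big(u\,h(u)\big)=\frac{\ln(1+a)}a\big(\gamma_c(a)-1\big).$$

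By Appendix A, $u\,h(u)$ increases on $(0,c]$ and decreases on $[c,\infty)$. Its maximum is $c^2$. We distinguish three cases.

*Case 1: $\alpha_\theta\ge\rho_\theta$.* Take $\beta=\ln(1+\alpha_\theta/\rho_\theta)\ge c$. Since $u\,h(u)$ decreases beyond $c$, we have $h(\beta/s)\le s\,h(\beta)$ for $s\in[0,1]$. The left side in the lemma is at most

$$\alpha_\theta h(\beta)+\beta\rho_\theta=\psi(\alpha_\theta,\rho_\theta)\le\Psi.$$

*Case 2: $\alpha_\theta<\rho_\theta$ and $\alpha\ge r$.* Take $\beta=c\sqrt{\alpha_\theta/\rho_\theta}$. From $h(\beta/s)\le c^2s/\beta$, the left side is at most $2c\sqrt{\alpha_\theta\rho_\theta}$.

By continuity there is $\theta'\in[0,\theta)$ with $\alpha_{\theta'}=\rho_{\theta'}$. The product $\alpha_\theta\rho_\theta=\alpha r(1-\theta)/(1-\theta\gamma)$ decreases in $\theta$. Hence

$$2c\sqrt{\alpha_\theta\rho_\theta}\le2c\sqrt{\alpha_{\theta'}\rho_{\theta'}}=\psi(\alpha_{\theta'},\rho_{\theta'})\le\Psi.$$

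*Case 3: $\alpha<r$.* Define

$$F(v)=\begin{cases}c^2v,&0\le v\le1/c,\\ h(1/v),&v\ge1/c.\end{cases}$$

Then $F$ is continuous and increasing, and $F(v)\ge h(1/v)$ for all $v\ge0$.

For $v\ge1/c$, its derivative is $u^2/(e^u-1)$ with $u=1/v$. This equals $c^2$ at $u=c$. It is increasing in $u$ on $(0,c]$, because $2(1-e^{-u})\ge u/c>u$ there. So $F$ is concave.

Put $u_0=\ln(1+\alpha/r)<c$, and take $\beta=(1-\theta)u_0$. Jensen's inequality gives

$$\sum_\ell h(\beta/s_\ell)\le\sum_\ell F(s_\ell/\beta)\le\alpha F(1/u_0)=\alpha\ln(1+r/\alpha).$$

Also $\beta\rho_\theta=r u_0(1-\theta)/(1-\theta\gamma)\le r\ln(1+\alpha/r)$. The sum of these two bounds is $\psi(\alpha,r)\le\Psi$. ∎
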